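\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pH}{{}^{\mathrm{p}}\!H}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Balanced filtrations and indecomposability of Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

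\begin{abstract}
Let $\pi$ be an irreducible smooth complex representation of a $p$-adic general linear group. Its Jacquet module along a maximal parabolic subgroup is a direct sum of blocks, one for each cuspidal support of the Levi factor. We prove that every non-zero block is indecomposable and determines $\pi$. The same holds for simple modules over quiver Hecke algebras of types $ADE$ in characteristic zero. We first give these restrictions semisimple filtrations which are symmetric about a middle layer. We then use the symmetry to show that a degree zero endomorphism of a block commutes with all the operators lost in passing to the Levi factor.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-archimedean local field, and let $\pi$ be an irreducible smooth complex representation of $G_n=\mathrm{GL}_n(F)$. The Jacquet module of $\pi$ along a maximal parabolic subgroup is a finite length representation of a Levi factor $G_{n_1} \times G_{n_2}$. It is a direct sum of \emph{blocks}, according to the cuspidal supports of its composition factors. These factors can be computed from Kazhdan-Lusztig polynomials, but much less is known about how they fit together. Our problem is to decide whether a block can split any further.

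The answer is known to be no in some special cases. If the cuspidal support on one factor consists of copies of a single supercuspidal representation, then the block has a simple socle. This goes back to Kleshchev's branching rule \cite{kleshchev} and to Grojnowski-Vazirani \cite{GV}; see also \cite[Proposition 5.20]{CR} and \cite{jantzen,minguez}. For ladder representations, the computation of Kret and Lapid \cite{KrL} shows that the blocks are irreducible. Chan \cite{chan} proved the analogous indecomposability theorem for the Bernstein components of the restriction of $\pi$ to $G_{n-1}$. Dagar and Verma \cite{DV} asked the related question of when a Jacquet module is multiplicity-free. As far as we know the general problem has remained open, although we have not seen an answer conjectured in print. We solve it as follows.

\begin{thm*}
Let $\pi,\pi'$ be irreducible representations of $G_n$. Fix a maximal parabolic subgroup and a cuspidal support for its Levi factor, and let $X,X'$ be the corresponding blocks of the Jacquet modules of $\pi,\pi'$. Suppose $X$ and $X'$ are non-zero.
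\begin{enumerate}[label={\upshape \arabic*.}]
\item The representation $X$ is indecomposable.
\item If $X \cong X'$, then $\pi \cong \pi'$.
\item The natural map $\Ext^1(\pi,\pi') \rightarrow \Ext^1(X,X')$ is injective.
\item If $X$ is semisimple or multiplicity-free, then it is irreducible.
\end{enumerate}
\end{thm*}

The notion of a balanced filtration comes from Hazi \cite{hazi}. He showed that regular tilting modules for quantum groups have \emph{balanced} semisimple filtrations, whose layers are symmetric about a middle layer, and that this symmetry is a strong enough constraint to determine their characters. We put the same kind of filtration on Jacquet modules, and use a stronger form of the symmetry to constrain homomorphisms instead. Where Hazi builds his filtrations by wall-crossing, we obtain ours from the relative hard Lefschetz theorem.

For example, let $\St$ and $\mathbf{1}$ be the Steinberg and trivial representations of $G_2$, and take the irreducible representation $\pi=\St \times \mathbf{1}$ of $G_4$. Its Jacquet module for $G_2 \times G_2$ is a single block, with the following layers (the head is at the top).
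\begin{equation*}
\begin{array}{r|cc}
-1 & \St \boxtimes \mathbf{1} & \mathbf{1} \boxtimes \St \\[2pt]
0 & \St \boxtimes \St & \mathbf{1} \boxtimes \mathbf{1} \\[2pt]
1 & \St \boxtimes \mathbf{1} & \mathbf{1} \boxtimes \St
\end{array}
\end{equation*}
The socle is not simple, so the method of the known cases already fails here.

In Section 1 we translate the problem into the language of quiver Hecke algebras. In Section 2 we show that every parabolic restriction of a simple module is balanced. In Section 3 we observe that a map between balanced modules cannot lower degrees. The failure of an endomorphism to commute with the rest of the algebra would be just such a map, and the theorem follows. Hard Lefschetz has been applied to similar multiplicity spaces in \cite{EW,FH}, a comparable non-negativity result for category $\mathcal{O}$ appears in \cite{KMM}, and our use of the sign of a quadratic form recalls Lusztig's criterion for tight monomials \cite{lusztig-tight}. The argument needs coefficients of characteristic zero and a maximal parabolic subgroup, and we make no claim in other situations.

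\section{Quiver Hecke algebras and Jacquet modules}

Let $\Gamma$ be a quiver without loops, with vertex set $I$ and with $m_{ij}<\infty$ arrows from $i$ to $j$. Let $Q^+$ be the free commutative monoid on symbols $\alpha_i$ for $i \in I$. We write $|\alpha|$ for the height of $\alpha \in Q^+$, and $\gamma \leq \alpha$ if $\alpha-\gamma \in Q^+$. Define a symmetric bilinear form by $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-m_{ij}-m_{ji}$ for $i \neq j$. Set $Q_{ii}=0$ and $Q_{ij}(u,v)=(v-u)^{m_{ij}}(u-v)^{m_{ji}}$ for $i \neq j$.

Suppose $|\alpha|=d$. A word of weight $\alpha$ is a sequence $\bi \in I^d$ with $\sum_k \alpha_{i_k}=\alpha$. The quiver Hecke algebra $R_\alpha$ \cite{KL,rouquier-2km} is the $\CC$-algebra generated by orthogonal idempotents $e(\bi)$ with sum $1$, indexed by these words, and by elements $x_1,\dotsc,x_d$ and $\psi_1,\dotsc,\psi_{d-1}$. The $x_k$ commute with each other and with the $e(\bi)$, and the other relations are
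\begin{align*}
\psi_k e(\bi)& =e(s_k\bi)\psi_k, \qquad \psi_k\psi_l=\psi_l\psi_k \quad \text{if $|k-l|>1$}, \\
(\psi_k x_l-x_{s_k(l)}\psi_k)e(\bi)& =\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\bi), \\
\psi_k^2 e(\bi)& =Q_{i_k i_{k+1}}(x_k,x_{k+1})e(\bi),
\end{align*}
together with
\begin{multline*}
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\bi) \\
=\delta_{i_k,i_{k+2}}\frac{Q_{i_k i_{k+1}}(x_{k+2},x_{k+1})-Q_{i_k i_{k+1}}(x_k,x_{k+1})}{x_{k+2}-x_k}e(\bi).
\end{multline*}
It is graded, with $x_k e(\bi)$ in degree $2$ and $\psi_k e(\bi)$ in degree $-(\alpha_{i_k},\alpha_{i_{k+1}})$.

Apart from projective covers, our modules are finite-dimensional and the $x_k$ act on them nilpotently. There are finitely many simple modules. Each has a unique grading whose graded dimension is symmetric about zero \cite{KL}, and we always use this grading. We write $X\langle k \rangle$ for $X$ with degrees raised by $k$. For graded modules, $\Hom(X,Y)$ is the direct sum of its homogeneous parts $\Hom(X,Y)_k$.

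Let $\bb=(\beta_1,\dotsc,\beta_r)$ be a sequence in $Q^+$ with sum $\alpha$. The algebra $R_\bb=R_{\beta_1} \otimes \dotsb \otimes R_{\beta_r}$ embeds in $R_\alpha$. Its identity $e_\bb$ is the sum of the $e(\bi)$ for which $\bi$ is a concatenation of words of weights $\beta_1,\dotsc,\beta_r$. Restriction is the exact functor $\Res_\bb M=e_\bb M$. We write $z_j$ for the sum of the generators $x_k$ of the $j$th tensor factor, which is a central element of $R_\bb$ of degree $2$.

Now take the vertices of $\Gamma$ to be the irreducible supercuspidal representations of all the groups $G_m$ with $m \geq 1$, with an arrow from $\rho$ to $\rho \otimes |{\det}|$. This quiver is a disjoint union of infinite lines, and elements of $Q^+$ are cuspidal supports. Let $\mathcal{C}_\alpha$ be the category of finite length representations whose composition factors have cuspidal support $\alpha$, and define $\mathcal{C}_{\beta,\beta'}$ in the same way for a product of two general linear groups.

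\begin{thm} \label{thm:padic}
If $\beta+\beta'=\alpha$, then $\mathcal{C}_\alpha$ and $\mathcal{C}_{\beta,\beta'}$ are equivalent to the categories of ungraded modules over $R_\alpha$ and $R_{(\beta,\beta')}$ respectively. Under these equivalences the $(\beta,\beta')$-block of the normalized Jacquet functor corresponds to $\Res_{(\beta,\beta')}$.
\end{thm}

This combines two known results; see \cite{gurevich} for an account. Bushnell and Kutzko \cite{BuK1,BuK2} identify each Bernstein component with the modules over a tensor product of affine Hecke algebras of type $A$, so that Jacquet functors become restrictions to parabolic subalgebras. Rouquier \cite{rouquier-2km} and Brundan-Kleshchev \cite{BrK} identify blocks of finite-dimensional modules over affine Hecke algebras with $R_\alpha$-modules, compatibly with these restrictions. A change of conventions may reverse the arrows or exchange the two factors, which has no effect on our results. If the Hecke parameter is a complex root of unity of order $\ell \geq 2$, the second identification holds with cycles of length $\ell$ in place of lines.

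\begin{defn}
A pair $(\beta,\beta')$ is called \emph{positive} if $(\gamma,\gamma)>0$ for every non-zero $\gamma \in Q^+$ with $\gamma \leq \beta$ and $\gamma \leq \beta'$.
\end{defn}

Since $(\gamma,\gamma)$ is even, it is then at least $2$. Every pair is positive if the components of $\Gamma$ are infinite lines or Dynkin quivers of type $ADE$. If the components are cycles of length $\ell$, then $(\gamma,\gamma)>0$ unless $\gamma$ is constant on each cycle. In that case every pair with $\min(|\beta|,|\beta'|)<\ell$ is positive.

\section{Lusztig sheaves}

\subsection*{Notation}

We follow \cite{lusztig,VV}. Only the support of $\alpha$ matters, so we may assume that $\Gamma$ is finite. Fix an $I$-graded complex vector space $V$ of dimension $\alpha$. Let $E_\alpha$ be the space of representations of $\Gamma$ on $V$, with its action of $G_\alpha=\prod_i \mathrm{GL}(V_i)$.

For $\bb$ as above, let $\tilde{E}_\bb$ be the smooth variety of pairs consisting of a point of $E_\alpha$ and a flag of subrepresentations
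\begin{equation*}
V=V^0 \supseteq V^1 \supseteq \dotsb \supseteq V^r=0
\end{equation*}
with $V^{j-1}/V^j$ of dimension $\beta_j$. The map $p_\bb:\tilde{E}_\bb \rightarrow E_\alpha$ is projective, and the line bundle $\bigotimes_{j=1}^{r-1} (\det V^j)^{-1}$ is relatively ample. Viewing words as sequences of height one elements, we put
\begin{equation*}
\LL_\alpha=\bigoplus_\bi (p_\bi)_\ast \underline{\CC}[\dim \tilde{E}_\bi], \qquad \LL_\bb=\LL_{\beta_1} \boxtimes \dotsb \boxtimes \LL_{\beta_r}.
\end{equation*}

Taking subquotients gives a smooth morphism $[\tilde{E}_\bb/G_\alpha] \rightarrow \prod_j [E_{\beta_j}/G_{\beta_j}]$ with connected fibres. We write $\tilde{K}$ for the pullback of an equivariant complex $K$, shifted so that simple perverse sheaves go to simple perverse sheaves. Lusztig's induction functor is $\Ind K=(p_\bb)_\ast \tilde{K}$. The complex $\Ind \LL_\bb$ is the part of $\LL_\alpha$ indexed by the words occurring in $e_\bb$.

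\begin{thm}[{\cite[Theorem 3.6]{VV}, \cite[Theorem 5.7]{rouquier-qh}}] \label{thm:vv}
There are isomorphisms of graded algebras $R_\alpha \cong \Ext^\bullet_{G_\alpha}(\LL_\alpha,\LL_\alpha)$ such that
\begin{enumerate}[label={\upshape (\roman*)}]
\item $e(\bi)$ is the projection onto the summand indexed by $\bi$, and $x_k e(\bi)$ is, up to a sign independent of $k$ and $\bi$, cup product with the first Chern class of $V^{k-1}/V^k$ on $\tilde{E}_\bi$;
\item the embedding $R_\bb \rightarrow R_\alpha$ is the map induced by $\Ind$.
\end{enumerate}
\end{thm}

\begin{thm}[Relative hard Lefschetz, {\cite[6.2.10]{BBD}}] \label{thm:hl}
Let $p$ be a projective morphism of complex varieties, $\eta$ the first Chern class of a relatively ample line bundle, and $K$ a simple perverse sheaf of geometric origin on the source. Then $\eta^k:\pH^{-k}(p_\ast K) \rightarrow \pH^k(p_\ast K)$ is an isomorphism for all $k \geq 0$.
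\end{thm}

\subsection*{Multiplicity formulae}

By the decomposition theorem \cite[6.2.5]{BBD}, $\LL_\bb$ is a direct sum of shifts of simple perverse sheaves. If $K$ is one of these, then $R_\bb$ acts on the graded space
\begin{equation} \label{eq:simple}
\bigoplus_k \Hom(K,\pH^k(\LL_\bb)).
\end{equation}
This gives a bijection between these sheaves and the simple $R_\bb$-modules \cite[Section 8.6]{CG}. The grading on \eqref{eq:simple} is symmetric by Theorem \ref{thm:hl}. We write $K_N$ for the sheaf corresponding to a simple module $N$.

Let $P_N$ be the graded projective cover of $N$. For a graded $R_\bb$-module $X$ we define
\begin{equation*}
X^N=\Hom(P_N,X),
\end{equation*}
so that $\dim X^N_k$ is the graded multiplicity of $N\langle k \rangle$ in $X$. Concretely, let $\varepsilon_N \in R_\bb$ be the projection onto one summand $K_N[-s]$ of $\LL_\bb$. Then $\varepsilon_N N$ is one-dimensional and lies in degree $s$, and $\varepsilon_N$ kills the other simple modules. Hence $P_N \cong R_\bb\varepsilon_N\langle s \rangle$ and $X^N_k=\varepsilon_N X_{k+s}$.

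\begin{lem} \label{lem:layers}
Every graded $R_\bb$-module $X$ has a decreasing filtration whose $k$th layer is the semisimple module $\bigoplus_N N\langle k \rangle \otimes X^N_k$. Moreover, a graded extension $0 \rightarrow N'\langle k \rangle \rightarrow Y \rightarrow N \rightarrow 0$ of simple modules splits if $k \leq 0$.
\end{lem}

\begin{proof}
The description of $P_N$ gives $\Hom(P_N,P_{N'})_k \cong \Ext^k(K_{N'},K_N)$. As the $K_N$ are distinct simple perverse sheaves, the algebra $\End(\bigoplus_N P_N)$ is non-negatively graded and its degree zero part is a product of copies of $\CC$. The functor $X \mapsto \bigoplus_N X^N$ is an equivalence onto graded right modules over this algebra. Filtering such a module by degree proves both claims.
\end{proof}

\begin{defn}
A graded $R_\bb$-module $X$ is \emph{balanced} if there is a central element $z \in R_\bb$ of degree $2$ such that $z^k:X^N_{-k} \rightarrow X^N_k$ is bijective for all $N$ and all $k \geq 0$. We then say that $z$ \emph{balances} $X$.
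\end{defn}

For a balanced module, the layers $k$ and $-k$ in Lemma \ref{lem:layers} are isomorphic up to shift. This is the symmetry studied in \cite{hazi}, with the extra requirement that it is realized by a central element.

\begin{lem} \label{lem:balanced}
Let $M$ be a simple $R_\alpha$-module. For any $\bb$, the module $\Res_\bb M$ is balanced by $z=z_2+2z_3+\dotsb+(r-1)z_r$.
\end{lem}

\begin{proof}
Write $X=\Res_\bb M$. By Theorem \ref{thm:vv}(ii), the idempotent $\varepsilon_N$ acts on $\LL_\alpha$ as the projection onto $\Ind K_N[-s]$. Applying \eqref{eq:simple} to $M$ gives
\begin{equation} \label{eq:mult}
X^N_k=\Hom\bigl(K_M,\pH^k((p_\bb)_\ast \tilde{K}_N)\bigr).
\end{equation}
If $\bi$ occurs in $e_\bb$, then $p_\bi$ factors through $\tilde{E}_\bb$. The pullback of $c_1(V^{j-1}/V^j)$ from $\tilde{E}_\bb$ to $\tilde{E}_\bi$ is the sum of the Chern classes of the tautological lines in the $j$th part. So by Theorem \ref{thm:vv}(i), the element $z_j$ acts on $(p_\bb)_\ast \tilde{\LL}_\bb$ as cup product with $\pm c_1(V^{j-1}/V^j)$. Therefore $z$ acts as cup product with $\pm\eta$, where
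\begin{equation*}
\eta=-\sum_{j=1}^r (j-1)\,c_1(V^{j-1}/V^j)=-\sum_{j=1}^{r-1} c_1(V^j)
\end{equation*}
is the class of our relatively ample line bundle.

Cup product is natural, so it preserves the summand $\tilde{K}_N[-s]$ of $\tilde{\LL}_\bb$. The simple perverse sheaf $\tilde{K}_N$ is of geometric origin, since a shift of it is a summand of the direct image of a constant sheaf on some $\tilde{E}_\bi$. Now apply Theorem \ref{thm:hl} to \eqref{eq:mult}.
\end{proof}

\section{Indecomposability}

\subsection*{Maps between balanced modules}

In the next lemma the two modules need not be given with the same balancing element. This matters, because we will apply it after exchanging two tensor factors of $R_\bb$.

\begin{lem} \label{lem:negative}
If $X$ and $Y$ are balanced $R_\bb$-modules, then $\Hom(X,Y)_h=0$ for all $h<0$.
\end{lem}

\begin{proof}
The central elements of degree $2$ form a finite-dimensional vector space. Those which balance $X$ are defined by the non-vanishing of finitely many determinants, so they form a non-empty Zariski open subset. The same is true for $Y$, so some element $z$ balances both modules.

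Let $\phi:X \rightarrow Y$ have degree $h<0$. It induces maps $X^N \rightarrow Y^N$ which commute with $z$. By the Lefschetz decomposition, $X^N$ is generated over $\CC[z]$ by vectors $v \in X^N_{-k}$ with $k \geq 0$ and $z^{k+1}v=0$. For such a vector, $\phi(v)$ lies in $Y^N_{-(k-h)}$, where $z^{k-h}$ is injective. But $k-h \geq k+1$, so
\begin{equation*}
z^{k-h}\phi(v)=\phi(z^{k-h}v)=0.
\end{equation*}
Thus $\phi$ vanishes on every $X^N$, and hence $\phi=0$.
\end{proof}

\subsection*{Crossings}

From now on we fix $\beta+\beta'=\alpha$ with $|\beta|=a$ and $|\beta'|=b$. We abbreviate
\begin{equation*}
R=R_\alpha, \qquad R'=R_{(\beta,\beta')}, \qquad e=e_{(\beta,\beta')}, \qquad \Res=\Res_{(\beta,\beta')}.
\end{equation*}
The space $\Res M=eM$ is a module over $eRe$, and we need to describe this algebra in terms of its subalgebra $R'$. What follows is a form of the Mackey filtration \cite[Proposition 2.18]{KL}.

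For a permutation $w$, let $\psi_w$ be the product of the $\psi_k$ along a chosen reduced word. For $0 \leq m \leq \min(a,b)$, let $w_m$ be the permutation which exchanges $a-m+t$ and $a+t$ for $1 \leq t \leq m$. It has length $m^2$, and the $w_m$ are the minimal length representatives of the double cosets of $S_a \times S_b$ in $S_{a+b}$. If $\gamma \leq \beta$, $\gamma \leq \beta'$ and $|\gamma|=m$, we put
\begin{equation*}
\bg=(\beta-\gamma,\gamma,\gamma,\beta'-\gamma), \qquad \tau_\gamma=\psi_{w_m}e_\bg \in e_\bg R e_\bg.
\end{equation*}
Each strand in the second part of $\bg$ crosses each strand in the third part once, so
\begin{equation} \label{eq:degree}
\deg \tau_\gamma=-(\gamma,\gamma).
\end{equation}
Note that $R_\bg \subseteq R'$. Let $\sigma$ be the automorphism of $R_\bg$ which exchanges the two middle tensor factors. Finally, let $A_m$ be the subalgebra of $eRe$ generated by $R'$ and the $\tau_\gamma$ with $|\gamma| \leq m$, so that $A_0=R'$.

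\begin{lem} \label{lem:mackey} \hfill
\begin{enumerate}[label={\upshape (\roman*)}]
\item The union of the subalgebras $A_m$ is $eRe$.
\item If $|\gamma|=m \geq 1$ and $g$ is one of the standard generators of $R_\bg$, then $\tau_\gamma g-\sigma(g)\tau_\gamma \in A_{m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R^{\leq l}$ be the span of all products of generators involving at most $l$ factors $\psi_k$, with $R^{\leq -1}=0$. We claim that
\begin{equation} \label{eq:length}
eR^{\leq l}e \subseteq A_m \qquad \text{whenever $l<(m+1)^2$}.
\end{equation}
Induct on $l$. By the defining relations, $R^{\leq l}/R^{\leq l-1}$ is spanned by elements $\psi_w f e(\bi)$, where $w$ has length $l$ and $f$ is a polynomial in the $x_k$. The class of such an element does not depend on the reduced word. Write $w=uw_{m'}u'$ with $u,u' \in S_a \times S_b$ and with lengths adding. Then $m'^2 \leq l$, so $m' \leq m$. As $e$ commutes with $\psi_u$, $\psi_{u'}$ and $fe(\bi)$, we have
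\begin{equation*}
e\psi_u\psi_{w_{m'}}\psi_{u'}fe(\bi)e \in R'(e\psi_{w_{m'}}e)R'.
\end{equation*}
A word and its image under $w_{m'}$ both occur in $e$ exactly when the word occurs in $e_\bg$ for some $\gamma$ of height $m'$. Hence $e\psi_{w_{m'}}e$ is the sum of the $\tau_\gamma$ with $|\gamma|=m'$. This proves \eqref{eq:length}, and (i) follows.

For (ii), the difference is zero if $g=e(\bi)$. If $g=x_k e_\bg$, we move $x_k$ past the $m^2$ factors of $\psi_{w_m}$, and every error term lies in $R^{\leq m^2-1}$. If $g=\psi_k e_\bg$, then $k$ and $k+1$ belong to the same part of $\bg$. In this case $w_m s_k=s_{w_m(k)}w_m$, and both products have length $m^2+1$. The two reduced words are related by braid moves, and an error term in the braid relation has three fewer factors $\psi$. So the difference lies in $R^{\leq m^2-2}$. In all cases it lies in $eR^{\leq m^2-1}e$, which is contained in $A_{m-1}$ by \eqref{eq:length}.
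\end{proof}

\begin{prop} \label{prop:commute}
Suppose $(\beta,\beta')$ is positive. Let $M$ be a simple $R$-module, and let $Y$ be a graded $R$-module whose composition factors all have the form $M'\langle k \rangle$ with $M'$ simple and $k \geq 0$. Then every $R'$-homomorphism $\phi:eM \rightarrow eY$ of degree $h \leq 1$ is an $eRe$-homomorphism.
\end{prop}

\begin{proof}
We show by induction on $m$ that $\phi$ commutes with $A_m$, which is enough by Lemma \ref{lem:mackey}(i). The case $m=0$ is the hypothesis. Suppose $\phi$ commutes with $A_{m-1}$, and let $\gamma \leq \beta,\beta'$ have height $m \geq 1$. Consider the commutator
\begin{equation*}
\kappa=\phi\tau_\gamma-\tau_\gamma\phi:e_\bg M \longrightarrow e_\bg Y.
\end{equation*}
Let $g$ be a standard generator of $R_\bg$. By Lemma \ref{lem:mackey}(ii) we can write $\tau_\gamma g=\sigma(g)\tau_\gamma+c$ with $c \in A_{m-1}$. Since $\phi$ commutes with $g$, $\sigma(g)$ and $c$, we get
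\begin{equation*}
\kappa g=\phi(\sigma(g)\tau_\gamma+c)-(\sigma(g)\tau_\gamma+c)\phi=\sigma(g)\kappa.
\end{equation*}
Thus $\kappa$ is an $R_\bg$-homomorphism $\Res_\bg M \rightarrow \sigma^\ast\Res_\bg Y$, where $\sigma^\ast$ denotes twisting the action by $\sigma$. By \eqref{eq:degree} and positivity, its degree is $h-(\gamma,\gamma)<0$.

Suppose $\kappa \neq 0$. Take a graded composition series of $Y$, and pass to the top quotient of the smallest term which contains the image of $\kappa$. This gives a non-zero homomorphism
\begin{equation*}
\Res_\bg M \longrightarrow \sigma^\ast\Res_\bg M'
\end{equation*}
of degree $h-(\gamma,\gamma)-k<0$, for some simple $M'$ and some $k \geq 0$. Both $\Res_\bg M$ and $\Res_\bg M'$ are balanced by Lemma \ref{lem:balanced}. The graded automorphism $\sigma$ preserves the centre, and it permutes the simple modules together with their symmetric gradings. So $\sigma^\ast\Res_\bg M'$ is balanced too, which contradicts Lemma \ref{lem:negative}.

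Hence $\kappa=0$. As $\tau_\gamma=\tau_\gamma e_\bg$ and $\phi$ commutes with $e_\bg$, it follows that $\phi$ commutes with $\tau_\gamma$ on all of $eM$.
\end{proof}

\subsection*{Proof of the main theorem}

We can now treat all quivers at once.

\begin{thm} \label{thm:main}
Suppose $(\beta,\beta')$ is positive. Let $M,M'$ be simple $R_\alpha$-modules such that $X=\Res M$ and $X'=\Res M'$ are non-zero.
\begin{enumerate}[label={\upshape (\roman*)}]
\item For $h \leq 1$, the space $\Hom(X,X')_h$ is one-dimensional if $M \cong M'$ and $h=0$, and is zero otherwise.
\item The module $X$ is indecomposable, even as an ungraded module.
\item If $X \cong X'$ as ungraded modules, then $M \cong M'$.
\item The map $\Ext^1_R(M,M') \rightarrow \Ext^1_{R'}(X,X')$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
The spaces $eM$ and $eM'$ are simple $eRe$-modules, and they are isomorphic only if $M \cong M'$. So (i) follows from Proposition \ref{prop:commute} and Schur's lemma.

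By (i), the finite-dimensional algebra $\End(X)$ is non-negatively graded with degree zero part $\CC$. Its positive part is a nilpotent ideal of codimension one, so the algebra is local. This proves (ii).

If $M \not\cong M'$, then $\Hom(X,X')$ and $\Hom(X',X)$ both lie in degrees at least $2$. No composite of such maps is the identity of $X$, which proves (iii).

For (iv), note that $M$ and $X$ have resolutions by finitely generated graded projective modules, as $R$ and $R'$ are noetherian \cite{KL}. So both $\Ext$ groups are graded, and the map between them is homogeneous. It is therefore enough to consider a non-split graded extension
\begin{equation*}
0 \rightarrow M'\langle k \rangle \rightarrow Y \rightarrow M \rightarrow 0.
\end{equation*}
By Lemma \ref{lem:layers} we have $k \geq 1$. Suppose the restricted sequence has a splitting $\phi:eM \rightarrow eY$, which we may take to have degree zero. By Proposition \ref{prop:commute}, $\phi$ is an $eRe$-homomorphism. Let $Y_0$ be the $R$-submodule of $Y$ generated by $\phi(eM)$. It maps onto $M$, because $eM \neq 0$. We also have $eY_0=eRe\,\phi(eM)=\phi(eM)$, which is smaller than $eY$ because $eM' \neq 0$. So $Y_0$ is a proper submodule mapping onto $M$, and the original sequence splits. This is a contradiction.
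\end{proof}

\begin{cor} \label{cor:simple}
In the situation of Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}[label={\upshape (\alph*)}]
\item $X$ is simple.
\item $X$ is semisimple.
\item $X$ is multiplicity-free.
\item $x_{a+1}+\dotsb+x_{a+b}$ acts on $X$ by zero.
\end{enumerate}
\end{cor}

\begin{proof}
The element in (d) is $z_2$, which is central and of positive degree. So (a) implies the other three conditions. By Lemma \ref{lem:balanced}, $z_2$ balances $X$. Each of (c) and (d) therefore forces $X^N_k=0$ for all $N$ and all $k \neq 0$. Then $X$ is equal to its middle layer, and (b) holds by Lemma \ref{lem:layers}. Finally (b) implies (a) by Theorem \ref{thm:main}(ii).
\end{proof}

For the quiver of supercuspidal representations every pair is positive. So Theorem \ref{thm:main} and Corollary \ref{cor:simple}, translated by Theorem \ref{thm:padic}, prove the theorem in the introduction. They also give the following answer to the question of \cite{DV} for irreducible representations.

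\begin{cor}
Let $\pi$ be an irreducible representation of $G_n$, and $M$ the corresponding $R_\alpha$-module. A Jacquet module of $\pi$ along a maximal parabolic subgroup is multiplicity-free if and only if no two of its composition factors have the same cuspidal support. This holds for all maximal parabolic subgroups if and only if every $x_k$ acts on $M$ by zero.
\end{cor}

\begin{proof}
The first claim is the equivalence of (a) and (c) in Corollary \ref{cor:simple}. Put $d=|\alpha|$. For each $a$, the module $M$ is the direct sum of the spaces $e_{(\beta,\beta')}M$ with $|\beta|=a$. So by (d), all the Jacquet modules are multiplicity-free exactly when $x_{a+1}+\dotsb+x_d$ kills $M$ for $1 \leq a<d$. The central element $x_1+\dotsb+x_d$ always kills $M$, and the second claim follows.
\end{proof}

The modules on which every $x_k$ vanishes are the calibrated ones, which are classified by skew shapes \cite{ram}.

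\begin{rem}
For a complex affine Hecke algebra of type $A$ whose parameter has finite order $\ell \geq 2$, Theorem \ref{thm:main} applies whenever $\min(a,b)<\ell$. This bound cannot be raised. Take the cyclic quiver with $\ell \geq 3$ vertices, and let $\delta=\sum_i \alpha_i$, so that $(\delta,\delta)=0$. Imaginary Schur-Weyl duality \cite{KMuth} gives simple $R_{m\delta}$-modules $L(\lambda)$, indexed by the partitions $\lambda$ of $m$, whose restrictions to $R_{(m_1\delta,m_2\delta)}$ are semisimple and follow the Littlewood-Richardson rule. Thus $\Res_{(2\delta,\delta)} L(2,1)$ is a direct sum of two simple modules, while $L(2)$ and $L(1,1)$ have isomorphic restrictions to $R_{(\delta,\delta)}$.
\end{rem}

\end{document}
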